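\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{restated}{Theorem~\ref{thm:main} (restated)}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\begin{center}
{\bf \Large Canonical double covers of circulants: a counting proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A graph $X$ is stable if its canonical double cover $B(X)=X\times K_2$ has
automorphism group $\Aut(X)\times\ZZ_2$. Fernandez and Hujdurovi\'c proved
that a connected circulant of odd order is stable if no two of its vertices
have the same neighbours, and Morris gave a short proof that covers all
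abelian groups of odd order. We give a simpler proof of both results. Joining
two vertices of one colour class of $B(X)$ when they have an odd number of
common neighbours produces a copy of $X$. Hence
$|\Aut(B(X))|\le 2|\Aut(X)|$, which forces stability.
\end{abstract}

\section{Introduction}\label{sec:intro}

Throughout, groups and graphs are finite, and graphs are undirected and have
no loops or multiple edges. We write $V(X)$ for the vertex set of a graph $X$,
$\Aut(X)$ for its automorphism group, and $N(x)$ for the set of neighbours of
a vertex $x$ in $X$. The {\em canonical double cover} $B(X)=X\times K_2$ has
vertex set $V(X)\times\ZZ_2$, and its edges are the pairs $\{(x,0),(y,1)\}$
with $y\in N(x)$. It is bipartite, with {\em colour classes}
$V(X)\times\{0\}$ and $V(X)\times\{1\}$. The maps $(x,i)\mapsto(g(x),i+j)$,
where $g\in\Aut(X)$ and $j\in\ZZ_2$, form a subgroup of $\Aut(B(X))$ which we
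identify with $\Aut(X)\times\ZZ_2$. Following Maru\v si\v c, Scapellato and
Zagaglia Salvi \cite{MSS89}, we call $X$ {\em stable} if this subgroup is the
whole group, and {\em unstable} if it is not. We call $X$ {\em irreducible} if
$N(x)=N(y)$ implies $x=y$. A connected, non-bipartite, irreducible graph that
is unstable is {\em nontrivially unstable}.

Let $G$ be an abelian group, written additively, and let
$S=-S\subseteq G\setminus\{0\}$. The {\em Cayley graph} $\Cay(G,S)$ is the
graph on $G$ in which $N(x)=x+S$ for every $x$. It is a {\em circulant} when
$G$ is cyclic. Wilson \cite{W08} gave conditions under which a circulant of
even order is unstable. Qin, Xia and Zhou \cite{QXZ} settled the case of odd
prime order and made the following conjecture.

\begin{conjecture}[{\cite[Conjecture 1.3]{QXZ}}]\label{conj}
A circulant of odd order is never nontrivially unstable.
\end{conjecture}

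Fernandez and Hujdurovi\'c \cite{FH} proved Conjecture~\ref{conj}, using the
classification of arc-transitive circulants. Morris \cite{M} then found an
elementary proof, valid for all abelian groups of odd order. An approach
through Schur rings is due to Hujdurovi\'c and Kov\'acs \cite{HK}. The purpose
of this note is to give a simpler, self-contained proof of the theorem of
Fernandez and Hujdurovi\'c, in the generality obtained by Morris.

\begin{theorem}[\cite{FH,M}]\label{thm:main}
Let $X$ be a connected irreducible Cayley graph on an abelian group of odd
order, for instance a connected irreducible circulant of odd order. Then
$\Aut(B(X))=\Aut(X)\times\ZZ_2$.
\end{theorem}

\begin{remark}\rm
The closest earlier proof, and the simplest we know of, is that of Morris. It
rests on a multiplier lemma: if multiplication by $k$ is injective on a subset
$T=-T$ of an abelian group $H$, then
$\Aut(\Cay(H,T))\le\Aut(\Cay(H,kT))$. This is proved by induction along the
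prime factorisation of $k$, counting walks of length $p$ modulo $p$ for each
prime factor $p$. Morris applies it to $B(X)$, as a Cayley graph on
$G\times\ZZ_2$, with $k=|G|+1$.

Our Lemma~\ref{lem:parity} is the case $p=2$ of that count, and it is not new:
it amounts to the congruence
$(\sum_{t\in T}t)^2\equiv\sum_{t\in T}t^2\pmod 2$ in a commutative group ring,
familiar from Schur's multiplier theorem. Numbers of common neighbours were
also used to prove stability by Surowski \cite{S01} and by Hujdurovi\'c and
Mitrovi\'c \cite{HM}. The step that we have not found in earlier work is the
comparison of group orders. Morris applies one multiplier after another until
the connection set returns to $S$. We need only a graph {\em isomorphic} to
$X$, and counting common neighbours once already gives one. Thus the
multiplier lemma, the induction, the choice of $k$ and all walks of length
greater than two disappear from the count.
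\end{remark}

\section{Preliminaries}

We need one standard fact, which is also used in \cite{M}. Let $A^+$ be the
group of those automorphisms of $B(X)$ that map each colour class to itself.

\begin{lemma}\label{lem:faithful}
If $X$ is irreducible and $B(X)$ is connected, then $|\Aut(B(X))|=2|A^+|$, and
$A^+$ acts faithfully on $V(X)\times\{0\}$.
\end{lemma}
\begin{proof}
A connected bipartite graph has only one bipartition, so every automorphism of
$B(X)$ preserves or exchanges the colour classes. Since
$(x,i)\mapsto(x,i+1)$ exchanges them, $A^+$ has index $2$. Suppose that
$\alpha\in A^+$ fixes $V(X)\times\{0\}$ pointwise, and write
$\alpha(y,1)=(y',1)$. Then
$N(y')\times\{0\}=\alpha(N(y)\times\{0\})=N(y)\times\{0\}$, so $y'=y$. Hence
$\alpha$ is the identity.
\end{proof}

\section{Main result}

In an abelian group of odd order the map $x\mapsto 2x$ has trivial kernel, so
it is a bijection. The next lemma uses this to read off adjacency from numbers
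of common neighbours.

\begin{lemma}\label{lem:parity}
Let $X=\Cay(G,S)$, where $G$ is abelian of odd order. Two vertices $x$ and $y$
of $X$ are adjacent if and only if $|N(2x)\cap N(2y)|$ is odd.
\end{lemma}
\begin{proof}
Since $S=-S$, the reflection $z\mapsto 2x+2y-z$ exchanges $2x+S$ and $2y+S$.
It therefore splits their intersection into pairs and fixed points. Its only
fixed point in $G$ is $x+y$, because doubling is injective. So
$|N(2x)\cap N(2y)|$ is odd exactly when $x+y$ lies in both $2x+S$ and $2y+S$,
that is, when $y-x\in S$.
\end{proof}

\begin{restated}
Let $X$ be a connected irreducible Cayley graph on an abelian group of odd
order, for instance a connected irreducible circulant of odd order. Then
$\Aut(B(X))=\Aut(X)\times\ZZ_2$.
\end{restated}
\begin{proof}
Write $X=\Cay(G,S)$. The case $|G|=1$ is clear, so we may pick $s\in S$. As
$|G|$ is odd, $|G|$ steps of the walk $(x,0),(x+s,1),(x+2s,0),\ldots$ lead
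from $(x,0)$ to $(x,1)$. Since $X$ is connected, it follows that $B(X)$ is
connected, and Lemma~\ref{lem:faithful} applies.

Let $Y$ be the graph on $G\times\{0\}$ in which two distinct vertices are
adjacent if they have an odd number of common neighbours in $B(X)$. The common
neighbours of $(u,0)$ and $(v,0)$ form the set $(N(u)\cap N(v))\times\{1\}$.
So, by Lemma~\ref{lem:parity}, the bijection $x\mapsto(2x,0)$ is an
isomorphism from $X$ to $Y$.

Automorphisms preserve numbers of common neighbours, so $A^+$ acts on $Y$ by
automorphisms. By Lemma~\ref{lem:faithful} this action is faithful, and
\[
|\Aut(B(X))|=2|A^+|\le 2|\Aut(Y)|=2|\Aut(X)|.
\]
The subgroup $\Aut(X)\times\ZZ_2$ already has order $2|\Aut(X)|$, so it is all
of $\Aut(B(X))$.
\end{proof}

The graph $Y$ can be defined in the same way for any graph $X$, and the last
paragraph of the proof shows that an irreducible graph $X$ with connected
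$B(X)$ is stable whenever $Y\cong X$. This suggests the following problem.

\begin{problem}
Which vertex-transitive graphs $X$ are isomorphic to the graph on $V(X)$ that
joins two distinct vertices when they have an odd number of common neighbours
in $X$?
\end{problem}

\end{document}
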